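\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fv}{\mathfrak v}
\newcommand{\B}{\mathfrak B}
\newcommand{\LB}{\mathbf{LB}}
\newcommand{\MT}{\mathbf{MT}}
\newcommand{\MP}{\mathbf{MP}}
\newcommand{\CMP}{\mathbf{CMP}}
\newcommand{\MTa}{\mathbf{MT}^{\mathrm a}}
\newcommand{\MPa}{\mathbf{MP}^{\mathrm a}}
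\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Coherent categories in arbitrary dimension]{Coherent categories of Lie bialgebras, Manin triples and matched pairs in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bai, Guo and Sheng proved that finite-dimensional Lie bialgebras, Manin triples and coadjoint matched pairs form equivalent categories under coherent homomorphisms. We extend this theorem to projective modules of any rank over any commutative ring. No topology is imposed on the objects, and the morphisms are only asked to have adjoints, which is automatic in finite dimension. Over a field this requirement cannot be omitted: without it the categories are not equivalent by any functor. We determine exactly when it is redundant. All coherent homomorphisms out of the Manin triple of $\g$ have adjoints if and only if all subalgebras of finite codimension in $\g^*$ are open. In countable dimension over $\mathbb R$ or $\mathbb C$, this happens if and only if every open subalgebra of $\g^*$ has finite-dimensional abelianization. In particular, the original theorem holds unchanged for symmetrizable Kac--Moody algebras. We also identify the idempotent completion of the category of Lie bialgebras with a category of general matched pairs.
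\end{abstract}

\subjclass[2020]{17B62, 17B65, 17B67}
\keywords{Lie bialgebra, Manin triple, matched pair, coherent homomorphism, automatic continuity}

\maketitle
\tableofcontents

\section{Introduction}

This paper removes the hypothesis of finite dimension from the equivalence between the coherent categories of Lie bialgebras, Manin triples and matched pairs. It also determines the Lie bialgebras for which the original definition of the morphisms can be kept.

\subsection{Lie bialgebras, Manin triples and matched pairs}

By a theorem of Drinfeld, a Lie bialgebra structure on a finite-dimensional space $\g$ is the same as a Manin triple structure on $\g\oplus\g^*$ \cite{D,CP}. It is also the same as a matched pair formed by $\g$ and $\g^*$ with their coadjoint actions \cite{Maj}. These correspondences do not respect the usual homomorphisms of Lie bialgebras. Bai, Guo and Sheng introduced coherent homomorphisms for the three structures and proved that, in finite dimension, the resulting categories are equivalent \cite[Theorem~2.36]{BGS}:
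\begin{equation}\label{eq:BGS}
\LB\ \simeq\ \MT\ \simeq\ \MP.
\end{equation}
A version for pre-Lie bialgebras is given in \cite{WWL}.

Many basic Lie bialgebras, such as Kac--Moody algebras and current algebras, are infinite dimensional. The three categories still make sense for them, but two difficulties appear. A bracket on $\g^*$ need not be dual to a map $\g\to\g\ot\g$, and a linear map $\g^*\to\h^*$ need not be dual to a map $\h\to\g$.

\subsection{Existing results in infinite dimension}

\subsubsection{Objects}
The double of a Lie bialgebra exists in any dimension \cite{D,EK}. To recover the Lie bialgebra from a Manin triple, it is customary to assume that the bracket is continuous, as in the work of Appel and Toledano Laredo \cite{ATL}. Other topological versions of the correspondence are studied by Abedin, Maximov, Stolin and Zelmanov \cite{AMSZ} and by Rahangdale \cite{R}.

\subsubsection{Morphisms}
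In \cite{ATL}, split pairs of Lie bialgebras of any dimension are matched with split inclusions of Manin triples. These are special isometric coherent homomorphisms. For general coherent homomorphisms we are led to a problem of automatic continuity. Its associative counterpart is the theory of coreflexive coalgebras \cite{HR}. Bergman \cite{Be} proved continuity theorems for pro-nilpotent algebras and raised the problem of subalgebras of finite codimension. Bergman and Nahlus \cite{BN} treated direct products of algebras under hypotheses on the cardinality of the field.

\subsection{Our results and approach}

\subsubsection{The equivalence in arbitrary dimension}
The first difficulty never occurs in a Manin triple, because invariance of the bilinear form forces the cobracket to exist. Let $\MTa$ and $\MPa$ have the same objects as $\MT$ and $\MP$, and as morphisms the coherent homomorphisms that have an adjoint. For projective modules of any rank over any commutative ring, we obtain isomorphisms of categories (Theorem~\ref{thm:main})
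\begin{equation}\label{eq:new}
\LB\ \cong\ \MTa\ \cong\ \MPa.
\end{equation}
In finite dimension every map has an adjoint, so \eqref{eq:new} contains \eqref{eq:BGS}. Over a field, the restriction to coadjoint matched pairs disappears when $\LB$ is replaced by its idempotent completion (Theorem~\ref{thm:kar}).

\subsubsection{The range of the original statement}
Over a field, the second difficulty is real. The categories $\LB$ and $\MT$ are not equivalent, already in countable dimension (Theorem~\ref{thm:no}). Non-isomorphic objects of $\LB$ can even have isomorphic Manin triples (Example~\ref{ex:iso}).

For a Lie bialgebra $\g$, write $D\g$ for its Manin triple. We prove that the map $\Hom_\LB(\g,\h)\to\Hom_\MT(D\g,D\h)$ is bijective for all $\h$ if and only if every subalgebra of finite codimension in $\g^*$ is open (Theorem~\ref{thm:coref}). This holds over every field and in every dimension. For the necessity we complete $D\g$ in a finer topology and embed the resulting matched pair in another Manin triple.

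\subsubsection{Commutators}
If $\dim\g<|K|$, where $K$ is the ground field, the last condition holds if and only if $[U,U]$ is open for every open subalgebra $U$ of $\g^*$. In characteristic zero it is enough that $U/[U,U]$ be finite dimensional (Theorem~\ref{thm:comm}). The proof studies the eigenvalues of a generic element of a dense subalgebra and then applies Engel's theorem. This refinement needs some hypothesis on $K$, and we do not know the optimal one (Remark~\ref{rmk:card}).

\subsection{Outline of the paper}

Section~\ref{sec:proj} proves \eqref{eq:new}. Section~\ref{sec:mp} realizes general matched pairs as retracts of Manin triples. Section~\ref{sec:adj} compares $\LB$ with the whole category $\MT$. Section~\ref{sec:comm} proves the commutator criterion and applies it to Kac--Moody algebras, current algebras and coboundary Lie bialgebras.

\smallskip
\noindent{\bf Notations.} In Section~\ref{sec:proj} we work over a commutative ring $R$, and afterwards over a field $K$. We write $M^*$ for the full linear dual of $M$ and $\langle\,,\rangle$ for the pairing. Lie brackets are alternating. The symbol $[U,U]$ denotes the linear span of the commutators, without closure.

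\section{Lie bialgebras and Manin triples on projective modules}\label{sec:proj}

In this section we define the categories in arbitrary rank and prove \eqref{eq:new}. For a projective module $M$, the elements of $M^{\ot n}$ are separated by $(M^*)^{\ot n}$. In particular we regard $M$ as a submodule of $M^{**}$.

\subsection{The categories}

The next two definitions are those of \cite{BGS} without the restriction on the dimension.

\begin{defi}
A {\bf Lie bialgebra} is a Lie algebra $\g$, projective as a module, with a linear map $\delta:\g\to\g\ot\g$ such that
\begin{equation}\label{eq:dual}
\langle[a,b],x\rangle=\langle a\ot b,\delta(x)\rangle,\quad\forall a,b\in\g^*,\ x\in\g,
\end{equation}
defines a Lie bracket on $\g^*$ and, for the adjoint action on $\g\ot\g$,
\begin{equation}\label{eq:coc}
\delta[x,y]=x\cdot\delta(y)-y\cdot\delta(x),\quad\forall x,y\in\g.
\end{equation}
A {\bf coherent homomorphism} from $\g$ to $\h$ is a pair $(\phi,\psi)$, where $\phi:\g\to\h$ is a Lie algebra homomorphism and $\psi:\h\to\g$ is a linear map, such that
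\begin{align}
(\psi\ot\psi)\delta_\h&=\delta_\g\psi,\label{eq:c0}\\
(\id\ot\phi)\delta_\g&=(\psi\ot\id)\delta_\h\phi,\label{eq:c1}\\
\psi[\phi(x),y]&=[x,\psi(y)],\quad\forall x\in\g,\ y\in\h.\label{eq:c2}
\end{align}
With the composition $(\phi',\psi')(\phi,\psi)=(\phi'\phi,\psi\psi')$, this gives the category $\LB$.
\end{defi}

Let $\g$ be a projective module. The module $\g\oplus\g^*$ carries the bilinear form
\[
\B(x+a,y+b)=\langle a,y\rangle+\langle b,x\rangle,
\]
whose radical is zero. Given Lie brackets on $\g$ and $\g^*$, define $x\cdot a\in\g^*$ and $a\cdot x\in\g^{**}$ by
\[
\langle x\cdot a,y\rangle=-\langle a,[x,y]\rangle,\qquad\langle b,a\cdot x\rangle=-\langle[a,b],x\rangle.
\]
Call the pair of brackets {\bf admissible} if $a\cdot x\in\g$ for all $a$ and $x$, that is, if the coadjoint action of $\g^*$ on $\g$ is defined. In that case the two brackets extend to an alternating bracket on $\g\oplus\g^*$ by
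\begin{equation}\label{eq:mixed}
[x,a]=x\cdot a-a\cdot x.
\end{equation}

\begin{defi}
A {\bf Manin triple} is a Lie algebra structure on $\g\oplus\g^*$ for which $\g$ and $\g^*$ are subalgebras and $\B$ is invariant. A {\bf coadjoint matched pair} is an admissible pair of brackets whose extension by Eq.~\eqref{eq:mixed} satisfies the Jacobi identity. In both cases, a {\bf coherent homomorphism} is a Lie algebra homomorphism $f:\g\oplus\g^*\to\h\oplus\h^*$ with $f(\g)\subseteq\h$ and $f(\g^*)\subseteq\h^*$. This gives the categories $\MT$ and $\MP$.
\end{defi}

An {\bf adjoint} of $f$ is a linear map $\widehat f$ with $\B(f(u),v)=\B(u,\widehat f(v))$ for all $u,v$. Keeping all objects, but only the morphisms that have an adjoint, we obtain the subcategories $\MTa$ and $\MPa$.

\subsection{Existence of the cobracket}

Over a field, the next lemma is a variant of the familiar fact that a continuous map from a linearly compact space to a discrete space has finite rank. A gliding hump argument proves it over any ring.

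\begin{lem}\label{lem:tensor}
Let $M$ be a projective module and $\omega$ a bilinear form on $M^*$. Suppose that $\omega(a,-)$ and $\omega(-,a)$ lie in $M$ for every $a\in M^*$. Then there is a unique $t\in M\ot M$ with $\omega(a,b)=\langle a\ot b,t\rangle$ for all $a,b\in M^*$.
\end{lem}

\begin{proof}
Uniqueness is clear. First let $M$ be free with basis $(e_i)$ and coordinate forms $(e^i)$. Put $c_{ij}=\omega(e^i,e^j)$. By hypothesis,
\[
\omega(e^i,-)=\sum_jc_{ij}e_j,\qquad\omega(-,e^j)=\sum_ic_{ij}e_i,
\]
so each row and each column of $(c_{ij})$ has finitely many nonzero entries.

Suppose that the matrix has infinitely many nonzero entries. Then we can choose positions $(i_n,j_n)$, $n\in\NN$, such that $c_{i_mj_n}\ne0$ exactly when $m=n$. Indeed, each step excludes only finitely many rows and columns, and these contain finitely many nonzero entries. Let $a\in M^*$ take the value $1$ on every $e_{i_n}$ and $0$ on the other basis vectors. Then $\omega(a,e^{j_n})=c_{i_nj_n}\ne0$ for all $n$, contradicting $\omega(a,-)\in M$. So $t=\sum c_{ij}e_i\ot e_j$ is a finite sum. For each $a$, the elements $\omega(a,-)$ and $(a\ot\id)(t)$ of $M$ have the same coordinates and hence are equal.

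In general choose a free module $N$ and maps $\iota:M\to N$, $\pi:N\to M$ with $\pi\iota=\id$. The form $\omega(\iota^*(-),\iota^*(-))$ on $N^*$ satisfies the hypothesis, so it is given by some $t'\in N\ot N$. Take $t=(\pi\ot\pi)(t')$.
\end{proof}

\subsection{The isomorphism of categories}

\begin{thm}\label{thm:main}
Consider projective modules of arbitrary rank over a commutative ring.
\begin{enumerate}
\item Eqs.~\eqref{eq:dual} and \eqref{eq:mixed} give bijections between Lie bialgebras, Manin triples and coadjoint matched pairs. In particular $\MT\cong\MP$.
\item Together with $(\phi,\psi)\mapsto\phi+\psi^*$, they give isomorphisms of categories $\LB\cong\MTa\cong\MPa$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) In a Manin triple, invariance gives
\[
\B([x,a],y)=-\langle a,[x,y]\rangle,\qquad\B([x,a],b)=\langle[a,b],x\rangle.
\]
Thus the components of $[x,a]$ in $\g^*$ and $\g$ are $x\cdot a$ and $-a\cdot x$. So the brackets are admissible and Eq.~\eqref{eq:mixed} holds. Conversely, for any admissible pair the definitions of the two actions show that $\B([u,v],w)$ is cyclically symmetric, so $\B$ is invariant. This identifies Manin triples with coadjoint matched pairs.

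For an admissible pair and $x\in\g$, the skew-symmetric form $(a,b)\mapsto\langle[a,b],x\rangle$ satisfies the hypothesis of Lemma~\ref{lem:tensor}. Hence Eq.~\eqref{eq:dual} holds for a unique linear map $\delta$. Conversely, Eq.~\eqref{eq:dual} implies admissibility, because it gives
\begin{equation}\label{eq:act}
a\cdot x=-(a\ot\id)\delta(x).
\end{equation}

It remains to compare the Jacobi identity with Eq.~\eqref{eq:coc}. Pairing $[[u,v],w]+[[v,w],u]+[[w,u],v]$ with $z$ gives
\[
J(u,v,w,z)=\B([u,v],[w,z])+\B([v,w],[u,z])+\B([w,u],[v,z]).
\]
This expression is skew-symmetric in all four arguments. So it vanishes when three of them lie in $\g$ or three lie in $\g^*$. For $x,y\in\g$ and $a,b\in\g^*$, we compute
\begin{align*}
J(x,y,a,b)&=\langle[a,b],[x,y]\rangle+\langle[x\cdot a,b]+[a,x\cdot b],y\rangle-\langle[y\cdot a,b]+[a,y\cdot b],x\rangle\\
&=\langle a\ot b,\ \delta[x,y]-x\cdot\delta(y)+y\cdot\delta(x)\rangle.
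\end{align*}
Therefore the Jacobi identity is equivalent to Eq.~\eqref{eq:coc}.

(b) Let $f=\phi+F$ with linear maps $\phi:\g\to\h$ and $F:\g^*\to\h^*$. If $f$ has an adjoint, then $F=\psi^*$, where $\psi(y)$ is the $\g$-component of $\widehat f(y)$. If $F=\psi^*$, then $\psi$ is unique and $\psi+\phi^*$ is an adjoint of $f$.

The map $\phi+\psi^*$ preserves brackets if and only if $\phi$ and $\psi^*$ do and
\[
\phi(a\cdot x)=\psi^*(a)\cdot\phi(x),\qquad\psi^*(x\cdot a)=\phi(x)\cdot\psi^*(a).
\]
By Eq.~\eqref{eq:dual}, $\psi^*$ preserves brackets if and only if Eq.~\eqref{eq:c0} holds. By Eq.~\eqref{eq:act}, the first displayed identity is Eq.~\eqref{eq:c1} evaluated at $x$ and contracted with $a\ot\id$. Evaluated at $y\in\h$, the second reads $\langle a,[x,\psi(y)]\rangle=\langle a,\psi[\phi(x),y]\rangle$, which is Eq.~\eqref{eq:c2}. The resulting bijections on morphisms respect composition and identities.
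\end{proof}

We write $D:\LB\to\MT$ for the resulting functor. It is faithful and bijective on objects, so it is an isomorphism wherever it is full. The ring $R$ is called {\bf slender} if every linear form on $R^\NN$ depends on finitely many coordinates. By Specker's theorem \cite{Sp}, $\ZZ$ is slender.

\begin{cor}
On countably generated projective modules, $D$ gives isomorphisms $\LB\cong\MT\cong\MP$ if and only if $R$ is slender.
\end{cor}

\begin{proof}
Slenderness says that $M=M^{**}$ for $M=R^{(\NN)}$. This property passes to direct summands $\g$ of $M$, and then every linear map $\g^*\to\h^*$ is a transpose. Conversely, take $\g=R^{(\NN)}$ and $\h=R$ with zero operations. Every $F\in\g^{**}$ gives a morphism $0+F:D\g\to D\h$, and it has an adjoint only if $F\in\g$.
\end{proof}

\begin{rmk}
In Theorem~\ref{thm:main}, ``projective'' cannot be weakened to ``flat and reflexive''. Let $\g=\ZZ^\NN$ with zero bracket. By Specker's theorem $\g^*$ is free of countable rank and $\g^{**}=\g$. Label a basis of $\g^*$ as $z,p_n,q_n$ $(n\in\NN)$ and give it the Heisenberg bracket $[p_n,q_n]=z$. Then $\g^*\ltimes\g$ is a Manin triple. The coefficient of $z$ in the bracket is a form of infinite rank, so it does not come from $\g\ot\g$.
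\end{rmk}

\section{General matched pairs}\label{sec:mp}

In this section we drop the requirement that the actions in a matched pair be coadjoint. The result will supply the test objects for Section~\ref{sec:adj}.

From now on the ground ring is a discrete field $K$, and a dual space $C^*$ carries the topology of pointwise convergence. We use the following standard facts. The continuous linear forms on $C^*$ are the elements of $C$. The continuous linear maps between dual spaces are the transposes. A subspace of $C^*$ is open if and only if it is closed and of finite codimension.

\begin{defi}
A {\bf linearly compact matched pair} is a Lie algebra $\fl=\fa\oplus C^*$ in which $\fa$ and $C^*$ are subalgebras and every $\ad u$, $u\in\fl$, is continuous. Here $\fa$ is discrete and $\fl$ has the product topology. Let $\CMP$ be the category of these objects, with the continuous Lie algebra homomorphisms that respect both summands.
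\end{defi}

The finite-dimensional objects of $\CMP$ are all the matched pairs of finite-dimensional Lie algebras. The Lie bialgebra $\h$ in the next proof is, in finite dimension, Majid's bicross sum \cite[Section~8.3]{Maj}.

\begin{thm}\label{thm:kar}
\begin{enumerate}
\item The functor $D$ embeds $\LB$ as a full subcategory of $\CMP$.
\item Every object $\fl=\fa\oplus C^*$ of $\CMP$ is a retract of $D\h$ for a Lie bialgebra structure on $\h=\fa\oplus C$, by the natural inclusion and projection.
\item The category $\CMP$ is the idempotent completion of $\LB$. The same holds for the subcategories of finite-dimensional objects.
\end{enumerate}
\end{thm}

\begin{proof}
(a) A linear map on $\g\oplus\g^*$ is continuous if its restriction to $\g^*$ is. The maps $b\mapsto[a,b]$ and $b\mapsto x\cdot b$ are transposes, and $b\mapsto b\cdot x$ has open kernel by Eq.~\eqref{eq:act}. So $D\g$ is an object of $\CMP$. A morphism $\phi+F$ of $\MT$ is continuous exactly when $F$ is a transpose. Now apply Theorem~\ref{thm:main}.

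(b) The continuous dual $\fl'=\fa^*\oplus C$ is stable under the coadjoint action of $\fl$. The semi-direct product $\fl\ltimes\fl'$ has the invariant form $(u+\xi,v+\eta)\mapsto\xi(v)+\eta(u)$. In $\fl'$, the annihilator $C$ of $\fa$ is stable under $\fa$, and the annihilator $\fa^*$ of $C^*$ is stable under $C^*$. Hence $\h=\fa\oplus C$ and $\h^*=\fa^*\oplus C^*$ are subalgebras, and the form is $\B$. By Theorem~\ref{thm:main}, $\fl\ltimes\fl'=D\h$ for a Lie bialgebra structure on $\h$. The inclusion of $\fl$ and the projection onto $\fl$ are morphisms of $\CMP$.

(c) An idempotent endomorphism $\phi+\psi^*$ of $\fa\oplus C^*$ splits through its image $\phi(\fa)\oplus\psi^*(C^*)$. This image is an object of $\CMP$, since $\psi^*(C^*)\cong\psi(C)^*$ as a topological space. So idempotents split in $\CMP$, and the assertion follows from (a) and (b). All these constructions preserve finite dimensionality.
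\end{proof}

\section{Coherent homomorphisms without adjoints}\label{sec:adj}

We now compare $\LB$ with the whole category $\MT$. We first show that \eqref{eq:BGS} fails in general, and then determine where it holds.

\subsection{Failure of the equivalence}

Let $\fk$ and $\fv$ be the Lie bialgebras of dimensions $1$ and $\aleph_0$ with zero bracket and cobracket.

\begin{thm}\label{thm:no}
Over any field, the categories $\LB$ and $\MT$ are not equivalent. The same holds for their full subcategories on any class of Lie bialgebras containing $\fk$ and $\fv$.
\end{thm}

\begin{proof}
Consider the following property of an object $Y$ of a category:
\begin{itemize}
\item[$(*)$] the monoid $\End(Y)$ is commutative and has more than one element, and $|\Hom(X,Y)|\le|\Hom(Y,X)|$ for all objects $X$.
\end{itemize}
It is preserved by equivalences. We show that it holds for an object of $\LB$ and for no object of $\MT$.

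In $\LB\cong\MTa$, the endomorphisms of $\fk$ form the multiplicative monoid $K\times K$. Let $f:D\g\to D\fk$ be a morphism with an adjoint. Since $f$ kills commutators, $\B([\widehat f(z),u],v)=\B(z,f[u,v])=0$. So $\widehat f$ has central image and is a morphism $D\fk\to D\g$ of $\MTa$. The map $f\mapsto\widehat f$ is injective, and thus $\fk$ satisfies $(*)$.

Suppose that $Y=D\h$ satisfies $(*)$ in $\MT$. Then $\h\ne0$. If $\lambda$ is a linear form on $Y$ vanishing on $[Y,Y]+\h^*$ and $y\in\h$, then $u\mapsto\lambda(u)y$ is an endomorphism of $Y$. Given two independent such forms $\lambda_1,\lambda_2$, choose $y\in\h$ with $\lambda_1(y)=1$ and $\lambda_2(y)=0$. The corresponding endomorphisms satisfy $f_1f_2=f_2\ne0=f_2f_1$, contrary to $(*)$. Hence $[Y,Y]+\h^*$ has codimension at most one in $Y$. The same argument applies to $[Y,Y]+\h$.

The two components of a morphism $Y\to D\fv=\fv\oplus\fv^*$ vanish on these two subspaces respectively. Therefore
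\[
|\Hom(Y,D\fv)|\le|\fv|\,|\fv^*|=|\fv^*|.
\]
On the other hand, fix $0\ne b\in\h^*$. Each $\xi\in\fv^{**}$ gives a morphism $x+a\mapsto\xi(a)b$ from $D\fv$ to $Y$. The Erd\H{o}s--Kaplansky theorem \cite[Chapter~IX]{J} states that $\dim\fv^*=|\fv^*|$. So $|\Hom(D\fv,Y)|\ge|\fv^{**}|\ge2^{|\fv^*|}$, which contradicts $(*)$.
\end{proof}

The functor $D$ need not even be injective on isomorphism classes.

\begin{ex}\label{ex:iso}
Let $\operatorname{char}K\ne2$. Let $T$ be the space of eventually constant sequences $t=(t_n)$ in $K$, and let $h_n\in T$ be the $n$-th unit sequence. Put $E=\bigoplus_nKe_n$ and $\g=T\oplus E$, with $T$ and $E$ abelian and $[t,e_n]=t_ne_n$. For a sequence $\theta$ of nonzero scalars, the formulas
\[
\delta_\theta(T)=0,\qquad\delta_\theta(e_n)=\theta_n(h_n\ot e_n-e_n\ot h_n)
\]
define a Lie bialgebra $\g_\theta$. Write $\g_1$ for the case $\theta=(1,1,\dots)$.

We first show that $D\g_\theta\cong D\g_1$ in $\MT$ for every $\theta$. Let $\alpha_n\in T^*$ be the form $t\mapsto t_n$. The surjection $T^*\to K^\NN$, $a\mapsto(a(h_n))_n$, has a linear section $s$ sending the $n$-th unit sequence to $\alpha_n$ for all $n$. Define an automorphism $F$ of $\g^*=T^*\oplus E^*$ as multiplication by $\theta$ on $s(K^\NN)\cong K^\NN$ and on $E^*=K^\NN$, and as the identity on the kernel of the surjection. Then
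\[
F(a)(h_n)=\theta_na(h_n),\qquad F(a)(e_n)=\theta_na(e_n),\qquad F(\alpha_n)=\theta_n\alpha_n.
\]
In $D\g_\theta$ the elements $[a,b]$ and $t\cdot a$ lie in $E^*$, and
\begin{gather*}
[a,b](e_n)=\theta_n\big(a(h_n)b(e_n)-a(e_n)b(h_n)\big),\qquad(t\cdot a)(e_n)=-t_na(e_n),\\
e_n\cdot a=a(e_n)\alpha_n,\qquad a\cdot t=0,\qquad a\cdot e_n=\theta_n\big(a(e_n)h_n-a(h_n)e_n\big).
\end{gather*}
These formulas show that $\id+F:D\g_\theta\to D\g_1$ preserves brackets.

Now suppose that $(\phi,\psi):\g_\theta\to\g_1$ is an isomorphism in $\LB$, and put $c=\psi\phi$. Eq.~\eqref{eq:c2} gives $c[x,y]=[x,c(y)]=[c(x),y]$. Let $\mu$ denote the bracket of $\g$. Applying $\mu(\id\ot\phi^{-1})$ to Eq.~\eqref{eq:c1} gives $\mu\delta_\theta=c\,\phi^{-1}\mu\delta_1\phi$. The map $\phi$ preserves $E=[\g,\g]$, on which $\mu\delta_1=2$. Hence $c(e_n)=\theta_ne_n$. For $w=(1,1,\dots)\in T$ we get $[c(w),e_n]=\theta_ne_n$, so $\theta$ is the $T$-component of $c(w)$. Thus for $\theta_n=(-1)^n$ the Lie bialgebras $\g_\theta$ and $\g_1$ are not isomorphic in $\LB$.
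\end{ex}

\subsection{Coreflexive Lie bialgebras}

We borrow the following term from the associative theory \cite{HR}.

\begin{defi}
A Lie bialgebra $\g$ is {\bf coreflexive} if every Lie subalgebra of finite codimension in $\g^*$ is open.
\end{defi}

Recall that the open subalgebras of $\g^*$ form a base of neighborhoods of zero (compare \cite{G}). Indeed, for a finite-dimensional subspace $E\subseteq\g$, the set $\{a\in E^\perp\mid a\cdot E=0\}$ is a subalgebra, and it is open by Eq.~\eqref{eq:act}.

\begin{thm}\label{thm:coref}
Let $\g$ be a Lie bialgebra of any dimension over any field. The following statements are equivalent.
\begin{enumerate}
\item The map $\Hom_\LB(\g,\h)\to\Hom_\MT(D\g,D\h)$ is bijective for every Lie bialgebra $\h$.
\item The Lie bialgebra $\g$ is coreflexive.
\end{enumerate}
\end{thm}

\begin{proof}
(b)$\Rightarrow$(a). Let $\phi+F:D\g\to D\h$ be a morphism and $y\in\h$. Choose an open subalgebra $U\subseteq\h^*$ on which $y$ vanishes. Then $F^{-1}(U)$ is a subalgebra of finite codimension, so it is open. The form $a\mapsto\langle F(a),y\rangle$ vanishes on it and is therefore an element $\psi(y)$ of $\g$. Thus $F=\psi^*$, and Theorem~\ref{thm:main} applies.

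(a)$\Rightarrow$(b). Let $\mathcal P$ be the set of all subalgebras of finite codimension in $\g^*$. It is closed under finite intersections and has intersection zero. Give $D\g$ the linear topology in which $\mathcal P$ is a base of neighborhoods of zero.

We claim that the bracket is continuous in this topology. For $P\in\mathcal P$ and $u=x+b\in D\g$, put
\[
P_u=\{a\in P\mid[u,a]\in P\}.
\]
This is a subalgebra because $\ad u$ is a derivation. We have $[u,\g^*]\subseteq\g^*+\g^*\cdot x$, and $\g^*\cdot x$ is finite dimensional by Eq.~\eqref{eq:act}. Hence $P_u$ has finite codimension, and $\ad u$ is continuous. Since also $[P,P]\subseteq P$, the claim follows.

A continuous biadditive map of Hausdorff abelian topological groups extends continuously to their completions \cite[Chapter~III, \S6.5, Theorem~1]{Bo}. So the completion of $D\g$ is a topological Lie algebra. As a space it is
\[
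\fl=\g\oplus\varprojlim_{P\in\mathcal P}\g^*/P=\g\oplus C^*,\qquad\text{where }C=\bigcup_{P\in\mathcal P}(\g^*/P)^*\subseteq\g^{**}.
\]
The summand $C^*$ is the closure of $\g^*$, so it is a subalgebra and $\fl$ is an object of $\CMP$.

Theorem~\ref{thm:kar} now gives a Lie bialgebra $\h=\g\oplus C$ and a morphism $\phi+F:D\g\to\fl\to D\h$ of $\MT$. By construction $\langle F(a),\xi\rangle=\xi(a)$ for $a\in\g^*$ and $\xi\in C$. By (a), $F=\psi^*$ for some $\psi:\h\to\g$. So every $\xi\in C$ equals $\psi(\xi)\in\g$. Each $P\in\mathcal P$ is then the annihilator of a finite-dimensional subspace of $\g$, that is, it is open in the original topology.
\end{proof}

\begin{cor}\label{cor:verbatim}
The full subcategories of $\LB$, $\MT$ and $\MP$ given by the coreflexive Lie bialgebras are isomorphic.
\end{cor}

\section{A commutator criterion for coreflexivity}\label{sec:comm}

The definition of coreflexivity involves subalgebras that need not be closed. In this section we replace it by a condition on open subalgebras and then give examples.

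\subsection{Generic elements of dense subalgebras}

Call $a\in K^I$ {\bf generic} over a subfield $K_0$ if its coordinates are algebraically independent over $K_0$.

\begin{lem}\label{lem:generic}
Let $\kappa<|K|$ be an infinite cardinal. Let $I$ be a set and $K_0\subseteq K$ a subfield, both of cardinality at most $\kappa$. Then every dense subspace $P\subseteq K^I$ of finite codimension contains an element generic over $K_0$.
\end{lem}

\begin{proof}
The field $K$ has transcendence degree greater than $\kappa$ over any subfield of cardinality at most $\kappa$. Let $c^1,\dots,c^d$ span a complement of $P$. By density, for each finite $J\subseteq I$ and $j\in J$ there is $p^{J,j}\in P$ whose $j$-th coordinate is $1$ and whose other coordinates in $J$ are $0$. Enlarge $K_0$ so that it contains the coordinates of all these vectors. Its cardinality is still at most $\kappa$.

Choose $t\in K^I$ generic over $K_0$ and write $t=a+\sum_s\lambda_sc^s$ with $a\in P$. For finite $J$, the elements $t_j$ with $j\in J$ lie in $K_0(a_J,\lambda_1,\dots,\lambda_d)$, where $a_J=(a_j)_{j\in J}$. So
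\[
|J|-\trdeg_{K_0}K_0(a_J)\le d.
\]
Choose $J$ for which the left hand side is maximal. Then the $a_i$ with $i\notin J$ are algebraically independent over $K_1=K_0(a_J)$.

Take $u_j$, $j\in J$, algebraically independent over $K_0(a_i:i\in I)$, and put
\[
a'=a+\sum_{j\in J}(u_j-a_j)p^{J,j}\in P.
\]
Then $a'_j=u_j$ for $j\in J$, and $a'_i-a_i\in K_1[u_j:j\in J]$ for $i\notin J$. Hence $a'$ is generic over $K_1$, and so over $K_0$.
\end{proof}

We consider two hypotheses on a Lie bialgebra $\g$:
\begin{itemize}
\item[(H1)] $\dim\g<|K|$;
\item[(H2)] some open subspace of $\g^*$ acts on $\g$ by locally nilpotent operators.
\end{itemize}
The first holds for all Lie bialgebras of countable dimension over $\mathbb R$ or $\mathbb C$.

\begin{lem}\label{lem:nil}
Assume {\rm(H1)} or {\rm(H2)}. Let $P\subseteq\g^*$ be a subalgebra of finite codimension, $\overline P$ its closure, and $\rho$ the adjoint representation of $P$ on $\overline P/P$. Then there is an open subspace $W\subseteq\g^*$ such that $\rho(b)$ is nilpotent for all $b\in P\cap W$.
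\end{lem}

\begin{proof}
We may assume that $d=\dim\overline P/P>0$, so that $\kappa=\dim\g$ is infinite. We have $\overline P=C^*$ with $C=\g/P^\perp$. For $a\in\overline P$, the map $x\mapsto-a\cdot x$ induces an operator $A(a)$ on $C$ whose transpose is $\ad a$. Let $\overline K$ be an algebraic closure of $K$.

\smallskip
\noindent{\it Step 1. For $a\in P$, each eigenvalue $\lambda\in\overline K$ of $\rho(a)$ is an eigenvalue of $A(a)$ on $C\ot\overline K$.}
Let $m$ be the minimal polynomial of $\lambda$ over $K$. The operator $m(\rho(a))$ is not surjective. So $m(\ad a)$ is not surjective on $C^*$, and $m(A(a))$ is not injective. A nonzero vector in its kernel generates a $K[z]$-module isomorphic to $K[z]/(m)$, which gives the eigenvalue $\lambda$.

This proves the lemma under (H2). From now on assume (H1).

\smallskip
\noindent{\it Step 2. The choice of $W$.}
Fix a basis of $C$ indexed by $I$, so that $\overline P=K^I$. Let $K_0$ be the field generated by the structure constants of $\overline P$; it has cardinality at most $\kappa$. The matrix of $A(a)$ is the value at $a$ of a matrix $A(X)$ whose entries are linear forms in the polynomial ring $K_0[X]=K_0[X_i:i\in I]$. By Lemma~\ref{lem:generic}, fix $a\in P$ generic over $K_0$.

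Let $\mathcal G$ be the set of irreducible polynomials $g\in K_0[X][z]$, monic in $z$, such that $g(a,z)$ vanishes at some eigenvalue of $\rho(a)$. By genericity and Gauss's lemma, $g(a,z)$ is the minimal polynomial of that eigenvalue over $K_0(a_i:i\in I)$, and it determines $g$. So $\mathcal G$ is finite. Let $W$ consist of the $b\in K^I$ such that $b_i=0$ whenever $X_i$ occurs in a member of $\mathcal G$. This subspace is open.

\smallskip
\noindent{\it Step 3. Nilpotency.}
Let $b\in P\cap W$ and put $\chi(t,z)=\det(z-\rho(a)-t\rho(b))$. Let $h\in\overline K[t,z]$ be an irreducible factor of $\chi$. Since $\chi$ is monic in $z$, we may take $h$ monic of positive degree in $z$.

For each $t\in K$ choose $z_t\in\overline K$ with $h(t,z_t)=0$. By Step~1, $z_t-A(a+tb)$ kills a nonzero vector, which is supported on a finite set $J\subseteq I$. There are at most $\kappa<|K|$ finite subsets, so one set $J$ serves for infinitely many $t$. Let $\mathcal I\subseteq K_0[X][z]$ be the ideal generated by the $|J|\times|J|$ minors of $z-A(X)$ with column set $J$. For $p\in\mathcal I$, the polynomials $p(a+tb,z)$ and $h$ have infinitely many common zeros. Hence $h$ divides $p(a+tb,z)$.

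Let $g$ be the monic generator of the ideal generated by $\mathcal I$ in $K_0(X)[z]$. It divides the principal minor, which is monic in $z$. So $g\in K_0[X][z]$ by Gauss's lemma. Also $qg\in\mathcal I$ for some nonzero $q\in K_0[X]$. Since $q(a)\ne0$, the polynomial $q(a+tb)$ is a nonzero element of $K[t]$, and $h$ does not divide it. Therefore $h$ divides $g_1(a+tb,z)$ for some irreducible monic factor $g_1$ of $g$.

Setting $t=0$ shows that $g_1\in\mathcal G$. As $b\in W$, it follows that $g_1(a+tb,z)=g_1(a,z)$. So $h$ does not involve $t$. This holds for every factor $h$, and thus $\chi$ does not involve $t$. Its homogeneous part of degree $d$ is then $\det(z-t\rho(b))=z^d$, so $\rho(b)$ is nilpotent.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:comm}
For a Lie bialgebra $\g$, consider the following statements.
\begin{enumerate}
\item The Lie bialgebra $\g$ is coreflexive.
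\item The space $[U,U]$ is open for every open subalgebra $U\subseteq\g^*$.
\item The space $U/[U,U]$ is finite dimensional for every open subalgebra $U\subseteq\g^*$.
\end{enumerate}
Then {\rm(a)$\Rightarrow$(b)$\Rightarrow$(c)}. Under {\rm(H1)} or {\rm(H2)}, statements {\rm(a)} and {\rm(b)} are equivalent. Under {\rm(H1)} in characteristic zero, all three are equivalent.
\end{thm}

\begin{proof}
All three statements hold in finite dimension, so let $\g$ be infinite dimensional. The implication (b)$\Rightarrow$(c) is clear.

(a)$\Rightarrow$(b). The kernel of a linear form on $U$ vanishing on $[U,U]$ is a subalgebra of finite codimension. So every such form is continuous. It follows that $[U,U]$ is closed and that $U/[U,U]$ is a dual space $V^*$ with $V^{**}=V$. Hence $V$ is finite dimensional and $[U,U]$ is open.

(b)$\Rightarrow$(a), under (H1) or (H2). Suppose that some subalgebra $P$ of finite codimension is not open. Choose $P$ with $d=\dim\overline P/P\ge1$ minimal. Let $W$ be given by Lemma~\ref{lem:nil} and choose an open subalgebra $U\subseteq W\cap\overline P$. The subalgebra $Q=P\cap U$ is dense in $U$, and $U/Q\cong\overline P/P$ as $Q$-modules. So $Q$ acts on $U/Q$ by nilpotent operators.

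By Engel's theorem there is $u\in U\setminus Q$ with $[Q,u]\subseteq Q$. Then $Q+Ku$ is a dense subalgebra of codimension $d-1$ in $U$. By minimality it is open, so it equals $U$. Therefore $[U,U]\subseteq Q\subseteq P$. Now (b) implies that $P$ is open, a contradiction.

(c)$\Rightarrow$(b), under (H1) in characteristic zero. The closure $V$ of $[U,U]$ has finite codimension, so it is open. Choose a basis of $\g$ that contains bases of $U^\perp$ and $V^\perp$. Then $\g^*=K^I$, and $U$ and $V$ are coordinate subspaces, say $V=K^{I'}$. Let $K_0$ be the field generated by the structure constants of $\delta$. By Lemma~\ref{lem:generic}, some element
\[
\xi=\sum_{s=1}^k[a_s,b_s],\qquad a_s,b_s\in U,
\]
is generic over $K_0$ in $K^{I'}$.

Let $v\in V$. In characteristic zero a derivation may be prescribed freely on a transcendence basis. So there is a $K_0$-derivation $\partial$ of $K$ with $\partial\xi_i=v_i$ for all $i\in I'$. Let $\partial$ act on $K^I$ coordinatewise. It preserves $U$. It also satisfies the Leibniz rule for the bracket, since each coordinate of $[a,b]$ is a finite bilinear expression with coefficients in $K_0$. Hence
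\[
v=\partial\xi=\sum_{s=1}^k\big([\partial a_s,b_s]+[a_s,\partial b_s]\big)\in[U,U].
\]
Thus $[U,U]=V$ is open.
\end{proof}

\begin{rmk}\label{rmk:card}
The implication (b)$\Rightarrow$(a) fails over finite fields. Let $\fs\ne0$ be a perfect finite-dimensional Lie algebra over such a field, and let $\g=(\fs^*)^{(\NN)}$ with zero bracket, so that $\g^*=\fs^\NN$. Every open subalgebra contains a perfect open ideal $\prod_{n\ge k}\fs$, so (b) holds. But the limit along a nonprincipal ultrafilter is a homomorphism $\fs^\NN\to\fs$ whose kernel is not open. We do not know whether (b) implies (a) for all Lie bialgebras of countable dimension over a countably infinite field.
\end{rmk}

\subsection{Kac--Moody algebras, current algebras and coboundary Lie bialgebras}

\begin{cor}
Over a field of characteristic zero, the following Lie bialgebras are coreflexive, so that Corollary~\ref{cor:verbatim} applies to them:
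\begin{enumerate}
\item symmetrizable Kac--Moody algebras and their standard Borel subalgebras, with the standard cobracket;
\item the current algebras $\fs[t]$, where $\fs$ is finite dimensional and simple, with the cobracket of the Manin triple $\fs((t^{-1}))=\fs[t]\oplus t^{-1}\fs[[t^{-1}]]$.
\end{enumerate}
\end{cor}

\begin{proof}
In each case $\g^*$ has an open ideal $\widehat\fn=\prod_{k\ge1}\fn_k$, where $\fn=\bigoplus_{k\ge1}\fn_k$ is a graded Lie algebra with finite-dimensional components \cite{D,CP}. For a Kac--Moody algebra $\fn=\fn_+\times\fn_-$, and for its positive Borel subalgebra $\fn=\fn_-$, both graded by the absolute value of the height. In (b), $\fn=t^{-1}\fs[t^{-1}]$. For $a\in\widehat\fn$ we have $(\ad a)^m(\g^*)\subseteq\widehat\fn_{\ge m}$, so (H2) holds.

Suppose that $\fq=\fn_{\ge k}$ has finitely many homogeneous generators $s_j$. Then $\fn_m\subseteq\sum_j[s_j,\fq]$ for all large $m$. Summing degree by degree shows that $[\widehat\fn_{\ge k},\widehat\fn_{\ge k}]$ is open. Every open subalgebra contains some $\widehat\fn_{\ge k}$. By Theorem~\ref{thm:comm}, it therefore suffices to prove that each $\fn_{\ge k}$ is finitely generated.

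In (b) it is generated by the degrees $k,\dots,2k-1$, since $\fs$ is perfect. In (a) it is enough to treat $\fn=\fn_+\cong\fn_-$. This algebra is generated by finitely many elements $e_i$ of degree one for which $\ad e_i$ is locally nilpotent \cite[Lemma~3.5]{Kac}. The span of the $y\in\fn$ with $\ad y$ locally nilpotent on $\fn$ is stable under the automorphisms $\exp(t\ad e_i)$, $t\in K$. So it is stable under each $\ad e_i$ and equals $\fn$. Choose such elements $y_1,\dots,y_r$ whose images form a basis of $\fn/\fq$. The $\fn/\fq$-module $\fq/[\fq,\fq]$ is generated by the image $N$ of $\fn_k$. By the Poincar\'e--Birkhoff--Witt theorem it equals $K[y_1]\cdots K[y_r]N$, which is finite dimensional by local nilpotency. Since $\fq$ is positively graded, it is finitely generated.
\end{proof}

\begin{cor}
Over any field, a Lie bialgebra with $\delta(x)=x\cdot r$ for some $r\in\g\ot\g$ is coreflexive if and only if it is finite dimensional.
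\end{cor}

\begin{proof}
Choose a finite-dimensional subspace $E$ with $r\in E\ot E$. Then $\delta(\g)\subseteq E\ot\g+\g\ot E$, so $E^\perp$ is an abelian open subalgebra of $\g^*$. If $\g$ is coreflexive, then $E^\perp$ is finite dimensional by Theorem~\ref{thm:comm}, and hence so is $\g$. The converse is clear.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMSZ} R. Abedin, S. Maximov, A. Stolin and E. Zelmanov, Topological Lie bialgebra structures and their classification over $\g[[x]]$, arXiv:2203.01105.

\bibitem{ATL} A. Appel and V. Toledano Laredo, A 2-categorical extension of Etingof--Kazhdan quantisation, \emph{Selecta Math. (N.S.)} 24 (2018); arXiv:1610.09744.

\bibitem{BGS} C. Bai, L. Guo and Y. Sheng, Coherent categorical structures for Lie bialgebras, Manin triples, classical $r$-matrices and pre-Lie algebras, \emph{Forum Math.} 34 (2022); arXiv:2205.09206.

\bibitem{Be} G. M. Bergman, Continuity of homomorphisms on pro-nilpotent algebras, arXiv:1007.0223.

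\bibitem{BN} G. M. Bergman and N. Nahlus, Linear maps on $k^I$, and homomorphic images of infinite direct product algebras, arXiv:0910.5183.

\bibitem{Bo} N. Bourbaki, \emph{General Topology, Chapters 1--4}, Springer, 1989.

\bibitem{CP} V. Chari and A. Pressley, \emph{A Guide to Quantum Groups}, Cambridge University Press, 1994.

\bibitem{D} V. G. Drinfeld, Quantum groups, \emph{Proceedings of the International Congress of Mathematicians (Berkeley, 1986)}, Amer. Math. Soc., 1987, 798--820.

\bibitem{EK} P. Etingof and D. Kazhdan, Quantization of Lie bialgebras, I, \emph{Selecta Math. (N.S.)} 2 (1996), 1--41.

\bibitem{G} V. Guillemin, A Jordan--H\"older decomposition for a certain class of infinite dimensional Lie algebras, \emph{J. Differential Geom.} 2 (1968), 313--345.

\bibitem{HR} R. G. Heyneman and D. E. Radford, Reflexivity and coalgebras of finite type, \emph{J. Algebra} 28 (1974), 215--246.

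\bibitem{J} N. Jacobson, \emph{Lectures in Abstract Algebra II: Linear Algebra}, Van Nostrand, 1953.

\bibitem{Kac} V. G. Kac, \emph{Infinite Dimensional Lie Algebras}, third edition, Cambridge University Press, 1990.

\bibitem{Maj} S. Majid, \emph{Foundations of Quantum Group Theory}, Cambridge University Press, 1995.

\bibitem{R} P. Rahangdale, Drinfeld correspondence in infinite dimensions, arXiv:2603.04634.

\bibitem{Sp} E. Specker, Additive Gruppen von Folgen ganzer Zahlen, \emph{Portugaliae Math.} 9 (1950), 131--140.

\bibitem{WWL} Q. Wang, X. Wang and J. Liu, From pre-Lie bialgebras to phase spaces of Lie algebras: a categorical correspondence, arXiv:2405.20686.

\end{thebibliography}

\end{document}
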